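# A Wright-Fisher model with linkage and the maximal impact of selection on genetic variation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a Wright-Fisher population of size $N$ with any number of linked sites, subject to recombination, mutation and arbitrary selection. Fitness may be epistatic, frequency dependent or fluctuating. We prove that over $t\le N$ generations, selection moves the expectation of any genome-wide summary statistic away from its neutral value by at most a constant times $\sqrt{\Lambda W}$. Here $W$ is at most the accumulated variance in fitness, and $\Lambda$ is essentially the reciprocal of the harmonic mean recombination rate between sites. The constant does not depend on the population size, the number of sites or the genetic map.

On a chromosome of map length $R\le1$ with fitness variance $V$, genealogies are therefore asymptotically neutral at almost all sites when $V\ll R/(N\ln(2+NR))$. For every $V$, the mean pairwise coalescence time is at least of order $\min\{N,\,R/(V\ln(2+R^2/V))\}$. The main bound is optimal up to a constant, logarithm included, and is attained by directional selection without epistasis.

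**Keywords:** Wright-Fisher model, linked selection, recombination, genetic diversity, fitness variance, theoretical population genetics

## 1 Introduction

Natural selection affects genetic variation at the sites on which it acts and at all sites linked to them. For the direct effect, Kaj, Mugal and Müller (2023) show that a wide class of measures of variation under directional selection obeys bounds of neutral form. Their loci evolve independently, and they name linkage and epistasis as the interactions left out. These interactions are central to the comparison with neutrality, because most sites in a genome experience selection only through their neighbours. How far linked selection can move genome-wide diversity is an old question, closely tied to the weak dependence of diversity on population size (Lewontin, 1974; Buffalo, 2021).

The usual approach is to fix a mechanism, such as selective sweeps (Maynard Smith and Haigh, 1974) or background selection (Charlesworth et al., 1993). Rigorous descriptions of genealogies are available for one selected locus (Barton et al., 2004), weak selection between two types (Depperschmidt et al., 2012), non-overlapping sweeps (Durrett and Schweinsberg, 2005) and rapidly adapting asexual populations (Schweinsberg, 2017).

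For many interacting loci on a recombining genome, approximations going back to Robertson (1961) suggest that the decisive quantity is the fitness variance $V$ per unit of map length $R$ (Santiago and Caballero, 1998). In particular, the scaling analysis of Neher et al. (2013) predicts neutral genealogies when $NV/R$ is small, and otherwise coalescence times of order $R/V$ up to logarithmic factors. These arguments assume a particular genetic architecture and treat distant parts of the genome as independent.

In this work we bound the impact of selection without either assumption. Fitness may be any function of the offspring, its parents and the history of the population. Theorem 1 compares genome-wide summary statistics with their neutral values, uniformly in the population size and the number of sites. Theorem 2 gives the corresponding result for genealogies. For a densely marked chromosome with $R\le 1$, it says that the genealogy of a sample of size $n$ is, on average over sites, within total variation distance

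$$C_n\sqrt{\frac{NV\ln(2+NR)}{R}}$$

of the neutral coalescent. A lower bound on diversity for selection of any strength follows. Theorem 3 shows that the bounds have the right order. The logarithm is real: selection can exploit linkage at each length scale in turn.

Two earlier approaches also allow general fitness functions. Quasi-linkage equilibrium (Nagylaki, 1993) concerns infinite populations in which selection is weak relative to the smallest recombination rate, so it does not cover dense sites. Hledík et al. (2022) bound the relative entropy between selected and neutral populations by a multiple of $NV$ per generation. This is the closest general result known to us, and the idea of measuring arbitrary selection by one cost per generation is taken from there. Over $N$ generations their bound guarantees neutral behaviour when $N^2V\ll1$. For genome-wide statistics we extend this range to $N^2V\ll NR/\ln(2+NR)$.

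The main difficulty is that selection creates the linkage disequilibria through which it acts. Associations among $d$ sites are driven by associations among more sites, so the moment equations do not close. We bound each order by the square root of the bound at twice that order and then iterate, in the manner of Moser (1960). We also use the classical description of recombination by random fragmentation of sets of sites (see Baake and Baake, 2016).

Throughout, $C$ and $c$ denote positive universal constants whose values may change from line to line.

## 2 A Wright-Fisher model with linked sites

A haplotype is a sequence $x=(x_1,\dots,x_L)$ of alleles from a standard Borel space. Generation $s$ consists of $N$ haplotypes, with empirical distribution $X_s$. The initial population is arbitrary and may be random.

### 2.1 Recombination and mutation

An offspring copies site $z$ from its first or second parent according to a random pattern $a\in\{0,1\}^L$. The entry $a_1$ is uniform, and the pattern switches between sites $j$ and $j+1$ independently with probability $r_j\in[0,1/2]$. This is recombination without crossover interference, and $r_j=1/2$ separates chromosomes. Sites $z<z'$ come from different parents with probability

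$$r(z,z')=\tfrac12\Big(1-\prod_{z\le j<z'}(1-2r_j)\Big),$$

which increases with the interval $[z,z']$. We extend $r$ symmetrically, with $r(z,z)=0$, and put $R=\sum_j r_j$.

After recombination the sites mutate independently, site $z$ according to an arbitrary Markov kernel $K_z$. We write $\mathcal RX$ for the law of an offspring whose parents are drawn independently from $X$.

Genome-wide averages refer to fixed probability weights $\nu_1,\dots,\nu_L$. The genetic map enters our results only through

$$\kappa(u)=\max_z\sum_{z'}\nu_{z'}\,(1-r(z,z'))^u,\qquad \Lambda_t=\sum_{u=1}^t\kappa(u).\tag{1}$$

Roughly, $\Lambda_t$ is the mean time, capped at $t$, for which two random sites stay together. Since $r\le1/2$, we have $\Lambda_t\ge1/2$.

We call the map *uniform* if $r_j=R/(L-1)>0$ and $\nu_z=1/L$. In that case $r(z,z')\ge0.4\min\{1,|z-z'|R/L\}$. Summing a geometric series gives

$$\kappa(u)\le \frac1L+e^{-0.4u}+\min\Big\{1,\frac5{Ru}\Big\},$$

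and hence

$$\Lambda_t\le \frac tL+3+6\sum_{u=1}^t\frac1{1+Ru}\le\frac tL+3+\frac{6\ln(1+Rt)}R.\tag{2}$$

### 2.2 Selection

Let $\mathcal F_s$ contain the history of the population up to generation $s$, together with any environmental information. A potential offspring is described by $\omega=(i,j,a,x)$, which lists its parents, its pattern and its haplotype. Let $Z_s$ be the law of $\omega$ when the parents are chosen independently and uniformly from generation $s$. Under $Z_s$ the haplotype has law $\mathcal RX_s$.

*Selection* is any choice of $\mathcal F_s$-measurable relative fitness functions $w_s(\omega)\ge0$ with $\int w_s\,dZ_s=1$. Given $\mathcal F_s$, generation $s+1$ consists of $N$ independent draws from $w_sZ_s$. We denote the law of their haplotypes by $Y_s$. Neutral evolution is the case $w_s\equiv1$, with expectation $\mathbb E^0$.

This definition covers viability and fertility selection, diploid selection with any dominance under random union of gametes, and meiotic drive. Each may be epistatic and may depend on time, on frequencies and on the environment.

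We measure the strength of selection by

$$V_s=\int(w_s-1)^2\,dZ_s,\qquad h_s=\int(\sqrt{w_s}-1)^2\,dZ_s,\qquad W_t=\sum_{s=0}^{t-1}\mathbb E h_s .$$

Here $V_s$ is the variance in fitness, and we call $h_s$ the *cost* of selection. We have

$$h_s\le V_s,\qquad h_s\le\int w_s\ln w_s\,dZ_s\le\ln\sup w_s.\tag{3}$$

The first bound follows from $|\sqrt w-1|\le|w-1|$. The second follows from $h_s=2(1-\int\sqrt{w_s}\,dZ_s)\le-2\ln\int\sqrt{w_s}\,dZ_s$ and Jensen's inequality. All upper bounds below thus remain true when the cost is replaced by the fitness variance or by the logarithmic genetic load.

### 2.3 Summary statistics

Let $x^1,x^2,\dots$ be haplotypes. We call the index $k$ of $x^k$ a *slot* and a pair $(k,z)$ a *coordinate*. A *monomial* of degree $d$ is a measurable function $m$, with $|m|\le1$, of the alleles $x^k_z$ at a specified nonempty set of at most $d$ coordinates. Its *support* is the set of sites that occur among these coordinates. We write $m(X)$ for its mean when the slots are filled independently from $X$.

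A *statistic* of degree $d$ and size $b$ is a finite sum

$$P(X)=c_0+\sum_\alpha c_\alpha m_\alpha(X)$$

of monomials of degree $d$, with nonrandom coefficients $c_\alpha\ge0$ such that

$$\sum_{\alpha:\,z\in\operatorname{supp}m_\alpha}c_\alpha\le b\,\nu_z\quad\text{for every site }z.\tag{4}$$

Summing over $z$ shows that $\sum_\alpha c_\alpha\le b$.

Condition (4) says that no site carries more than its share of the statistic. Mean heterozygosity has degree 2 and size 1. The proportion of segregating sites in a sample of size $n$, and each entry of the sample frequency spectrum per site, have degree $n$ and size 1. Averages over pairs of sites, such as mean squared linkage disequilibrium, are also included.

If slot 1 is held at $x$ and only the other slots are integrated, we obtain a *marked statistic* $B(x;X)=\sum_\alpha c_\alpha m_\alpha(x;X)$. Its degree and size are defined as before. For two marked statistics put

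$$\Gamma_{B,\tilde B}(X)=\operatorname{Cov}_{x\sim X}\big(B(x;X),\tilde B(x;X)\big).$$

The *derivative* of $P$ is $P'(x;X)=\sum_\alpha c_\alpha\sum_k m_\alpha^{(k)}(x;X)$, where $k$ runs over the slots of $m_\alpha$ and $m^{(k)}_\alpha$ has slot $k$ held at $x$. After renaming slots, $P'$ is a marked statistic of degree $d$ and size $db$.

## 3 Linkage disequilibrium under arbitrary selection

Selection can change a statistic only to the extent that its derivative varies among potential offspring. We therefore introduce

$$v_d(s)=\sup_B\ \mathbb E\,\Gamma_{B,B}(\mathcal RX_s)\le 1,$$

where the supremum is over marked statistics of degree $d$ and size 1. The supremum is taken outside the expectation. The aim of this section is to bound $\sum_s v_d(s)$. We write $\bar h_s=\mathbb Eh_s$.

### 3.1 The change in one generation

Let $\mathcal SP(Y)$ be the expected value of $P$ at the empirical distribution of $N$ independent draws from $Y$. Then $\mathbb E[P(X_{s+1})\mid\mathcal F_s]=\mathcal SP(Y_s)$.

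**Lemma 1.** *Let $P$ be a statistic of degree $d$ and size $b$. Then $P\circ\mathcal R$ and $\mathcal SP$ are statistics of degree $d$ and size $b$. Moreover,*

$$|\mathcal SP-P|\le d^2b/N,\tag{5}$$

$$\mathbb E\,|P(Y_s)-P(\mathcal RX_s)|\le b\Big(4d^2\bar h_s+2d\sqrt{\bar h_s\,v_d(s)}\Big).\tag{6}$$

*Proof.* To evaluate $m(\mathcal RX)$, average $m$ over mutation at each coordinate, and split each slot into two parental slots according to an independent pattern. To evaluate $\mathcal Sm$, assign independent uniform indices in $\{1,\dots,N\}$ to the slots, and merge slots with equal index. Both operations give a convex combination of monomials of degree $d$ with the same support. A merger has probability at most $d^2/(2N)$, which proves (5).

For (6), drop the index $s$ and consider a monomial with $n\le d$ slots. Then $m(Y)=\int m\prod_kw_k\,dZ^{\otimes n}$ with $w_k=w(\omega_k)$, and

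$$\prod_kw_k=1+\sum_k(w_k-1)+\sum_{k<l}(w_k-1)(w_l-1)\prod_{j<k}w_j .$$

By the Cauchy-Schwarz inequality, $(\int|w-1|\,dZ)^2\le h\int(\sqrt w+1)^2dZ\le4h$. The double sum thus has $L^1$ norm at most $2d^2h$, and

$$\Big|P(Y)-P(\mathcal RX)-\int(w-1)\,P'(x;\mathcal RX)\,dZ\Big|\le2d^2bh .$$

In the integral we may subtract from $P'$ its mean, after which it is bounded by $2db$. Since $w-1=(\sqrt w-1)^2+2(\sqrt w-1)$, the integral is at most

$$2db\,h+2\sqrt{h\,\Gamma_{P',P'}(\mathcal RX)}$$

in absolute value. Take expectations, apply the Cauchy-Schwarz inequality, and use $\mathbb E\,\Gamma_{P',P'}(\mathcal RX_s)\le(db)^2v_d(s)$. ∎

### 3.2 Decay of covariances

Recombination makes covariances small. The next lemma shows that they become small in the sense of (4), so that Lemma 1 can be applied to them in turn.

**Lemma 2.** *Let $B$ and $\tilde B$ be marked statistics of degree $d$ and size 1, and let $u\ge0$. Then $\Gamma_{B,\tilde B}\circ\mathcal R^u$ is a statistic of degree $2d$ and size $16d^3\kappa(u)$, without constant term.*

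*Proof.* Write $B=\sum_\alpha c_\alpha m_\alpha$ and $\tilde B=\sum_\beta\tilde c_\beta\tilde m_\beta$. Fix $\alpha$ and $\beta$, with supports $S_\alpha$ and $S_\beta$, and put

$$\delta=\min\{r(y,y'):y\in S_\alpha,\ y'\in S_\beta\}.$$

We claim that $\Gamma_{m_\alpha,\tilde m_\beta}\circ\mathcal R^u$ is a combination of monomials of degree $2d$, supported in $S_\alpha\cup S_\beta$, whose coefficients sum to at most $8d^2(1-\delta)^u$.

The covariance is a difference $m^+(X)-m^-(X)$ of two monomials, both given by the product $m_\alpha\tilde m_\beta$. In $m^+$ the two factors share slot 1 and no other slot. In $m^-$ they share no slot. This proves the claim if $\delta=0$, so assume $\delta>0$.

The supports are now disjoint. Thus $m^+$ and $m^-$ are the same function of the same collection of coordinates, and differ only in the partitions $\pi_0^\pm$ of these coordinates into slots. Let $\pi_u^\pm$ be the random partitions obtained after $u$ rounds, in each of which every block is split by an independent pattern. Then

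$$m^\pm(\mathcal R^uX)=\mathbb E\,m_{\pi_u^\pm}(X),$$

where $m_\pi$ has slot partition $\pi$, and its function is $m_\alpha\tilde m_\beta$ averaged over $u$ rounds of mutation at each coordinate. This function does not depend on the history of the partition.

Order the sites of $S_\alpha\cup S_\beta$ along the genome. Divide them into *clusters* by cutting between consecutive sites $y,y'$ whenever $r(y,y')\ge\delta$. Each cluster lies entirely in $S_\alpha$ or entirely in $S_\beta$, so $\pi_0^+$ and $\pi_0^-$ have the same restriction to each cluster.

The restriction of the partition to a cluster evolves through the switches between the first and last sites of that cluster. Different clusters use disjoint sets of switches. The restrictions are therefore independent Markov chains, with the same joint law in the two systems. Couple $\pi_u^+$ and $\pi_u^-$ so that all the restrictions agree. Then $\pi_u^+=\pi_u^-$ unless one of them has a block that meets two clusters.

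Sites in different clusters satisfy $r\ge\delta$. Two coordinates in different clusters thus share a block after $u$ rounds with probability at most $(1-\delta)^u$. There are at most $2d^2$ pairs in each system, so

$$\mathbb P(\pi_u^+\ne\pi_u^-)\le4d^2(1-\delta)^u.$$

The terms with $\pi_u^+=\pi_u^-$ cancel, and the claim follows.

It remains to check (4). For fixed $\alpha$,

$$\sum_\beta\tilde c_\beta(1-\delta_{\alpha\beta})^u\le\sum_{y\in S_\alpha}\sum_{y'}(1-r(y,y'))^u\sum_{\beta:\,y'\in S_\beta}\tilde c_\beta\le d\,\kappa(u).$$

The pairs with $z\in S_\alpha$ therefore contribute at most $8d^3\kappa(u)\nu_z$ at site $z$. The same holds for the pairs with $z\in S_\beta$. ∎

### 3.3 Closing the hierarchy

**Proposition 1.** *For any selection, any $d\ge1$ and $1\le t\le N$,*

$$\sum_{s=0}^{t-1}v_d(s)\le C\,d^{10}\,\big(\Lambda_t+\Lambda_t^2W_t\big).$$

The term $\Lambda_t$ accounts for the initial disequilibria and those created by drift. The term $\Lambda_t^2W_t$ accounts for those created by selection.

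*Proof.* Let $B,\tilde B$ have degree $d$ and size 1, and put $Q_u=\Gamma_{B,\tilde B}\circ\mathcal R^u$. Since $Q_{u+1}=Q_u\circ\mathcal R$,

$$Q_1(X_s)-Q_{s+1}(X_0)=\sum_{q=0}^{s-1}\big\{Q_{s-q}(X_{q+1})-Q_{s-q}(\mathcal RX_q)\big\}.$$

Take expectations, and apply (5) and (6) with the degree and size given by Lemma 2. This yields

$$\big|\mathbb EQ_1(X_s)-\mathbb EQ_{s+1}(X_0)\big|\le16d^3\sum_{q=0}^{s-1}\kappa(s-q)\Big\{\frac{4d^2}N+16d^2\bar h_q+4d\sqrt{\bar h_qv_{2d}(q)}\Big\}.\tag{7}$$

Lemma 2 also gives $|Q_{s+1}|\le16d^3\kappa(s+1)$.

Take $\tilde B=B$, take the supremum over $B$, and sum over $s<t$. With $\Sigma_d=\sum_{s<t}v_d(s)$, the Cauchy-Schwarz inequality and $t\le N$ give

$$\Sigma_d\le16d^3\Lambda_t\Big\{1+4d^2+16d^2W_t+4d\sqrt{W_t\Sigma_{2d}}\Big\}.$$

Put $M=\Lambda_t+\Lambda_t^2W_t$. Since $\Lambda_t\ge1/2$, it follows that $\Sigma_d\le2^9d^5(M+\sqrt{M\Sigma_{2d}})$. The numbers $y_d=\max\{1,\Sigma_d/M\}$ therefore satisfy

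$$y_d\le2^{10}d^5\sqrt{y_{2d}}.$$

They also satisfy $y_d\le2t$ for every $d$, because $v_d\le1$. Iterating $J$ times,

$$\ln y_d\le\sum_{j=0}^{J-1}2^{-j}\ln\big(2^{10}(2^jd)^5\big)+2^{-J}\ln(2t).$$

Letting $J\to\infty$ gives $y_d\le2^{30}d^{10}$. ∎

## 4 Impact of selection on genetic variation

### 4.1 Comparison with neutral evolution

**Theorem 1.** *Consider any genetic map, mutation kernels, initial population and selection. Let $P$ be a statistic of degree $d$ and size 1, let $1\le t\le N$, and let $P_0(X)=\mathbb E^0[P(X_t)\mid X_0=X]$ be the neutral prediction. Then*

1) $\quad\big|\mathbb EP(X_t)-\mathbb EP_0(X_0)\big|\le C\,d^6\sqrt{\Lambda_tW_t},$

2) $\quad\mathbb E\,\big|P(X_t)-P_0(X_0)\big|\le C\,d^6\sqrt{\Lambda_t\,(W_t+1/N)}.$

Part 1 is two-sided, so it limits the gain of variation through balancing selection as well as its loss through directional selection. Part 2 concerns the value of the statistic in a single realized population.

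*Proof.* Both left-hand sides are at most 2, so we may assume $\Lambda_tW_t\le1$. Then $W_t\le2\sqrt{\Lambda_tW_t}$, and Proposition 1 gives $\Sigma_k\le Ck^{10}\Lambda_t$ for all $k$.

Put $P_t=P$ and $P_s=(\mathcal SP_{s+1})\circ\mathcal R$. By Lemma 1 these statistics have degree $d$ and size 1, and $P_0$ is the neutral prediction. We have $P(X_t)-P_0(X_0)=\sum_{s<t}(M_s+D_s)$, where

$$M_s=P_{s+1}(X_{s+1})-\mathcal SP_{s+1}(Y_s),\qquad D_s=\mathcal SP_{s+1}(Y_s)-\mathcal SP_{s+1}(\mathcal RX_s).$$

The $M_s$ are martingale differences. By (6),

$$\sum_{s<t}\mathbb E|D_s|\le4d^2W_t+2d\sqrt{W_t\Sigma_d}\le Cd^6\sqrt{\Lambda_tW_t},$$

which proves 1).

For 2), condition on $\mathcal F_s$ and let $\xi_1,\dots,\xi_N$ be the offspring. The covariance of $m_\alpha(X_{s+1})$ and $m_\beta(X_{s+1})$ is the average of $\operatorname{Cov}(m_\alpha(\xi_I),m_\beta(\xi_J))$ over independent uniform assignments $I,J$ of indices to slots. Assignments with disjoint ranges contribute nothing.

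For given slots $k,l$, the event that $I_k=J_l$ is the only coincidence has probability $N^{-1}+O(d^2N^{-2})$. On this event the covariance equals that of $m_\alpha^{(k)}$ and $m_\beta^{(l)}$ under $Y_s$. All remaining assignments have total probability $O(d^4N^{-2})$. Hence

$$\mathbb E[M_s^2\mid\mathcal F_s]\le N^{-1}\,\Gamma_{P'_{s+1},P'_{s+1}}(Y_s)+Cd^4N^{-2}.$$

By Lemma 2 with $u=0$, and by (6),

$$\mathbb E\,\Gamma_{P'_{s+1},P'_{s+1}}(Y_s)\le d^2\Big\{v_d(s)+Cd^5\bar h_s+Cd^4\sqrt{\bar h_sv_{2d}(s)}\Big\}.$$

Summing over $s<t\le N$ and using $\Lambda_t\ge1/2$ gives $\sum_s\mathbb EM_s^2\le Cd^{12}\Lambda_t/N$. This proves 2). ∎

### 4.2 Genealogies and genetic diversity

Now index generations by $s\le0$, and sample $n$ individuals with replacement from generation 0. Their genealogy $\mathcal G_z$ at site $z$ is the sequence of partitions of the sample by common ancestry in generations $0,-1,-2,\dots$. Let $\mathcal G_z^t$ consist of its first $t$ terms.

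Under neutrality these have the laws of the Wright-Fisher coalescent $\mathcal K$ and its truncation $\mathcal K^t$. We write $d_{\rm TV}$ for the total variation distance between laws.

**Theorem 2.** *For any genetic map and any selection, the following hold.*

1) *If $t\le N$ and $W=\sum_{s=-t}^{-1}\mathbb Eh_s$, then*
$$\sum_z\nu_z\,d_{\rm TV}(\mathcal G_z^t,\mathcal K^t)\le C\,n^6\sqrt{\Lambda_tW}.$$

2) *If $\mathbb Eh_s\le\bar h$ for all $s<0$, then*
$$\sum_z\nu_z\,d_{\rm TV}(\mathcal G_z,\mathcal K)\le C\,n^7\sqrt{N\bar h\,\Lambda_N}.$$

When $N\bar h\Lambda_N$ is large, part 1 still applies over shorter periods. It then gives a lower bound on the coalescence time $\tau_z$ of two lineages at site $z$.

**Corollary 1.** *Suppose that the map is uniform with $L\ge N$, and that $\mathbb Eh_s\le\bar h$ for all $s$. Put*

$$t_*=\min\Big\{N,\ \frac1{\bar h},\ \frac{R}{\bar h\ln(2+R^2/\bar h)}\Big\}.$$

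*There is a universal $c>0$ such that*

$$\frac1L\sum_z\mathbb P\big(\tau_z\ge\lfloor ct_*\rfloor\big)\ge\frac12 .$$

*In particular, neutral infinite-sites mutations at rate $\mu$ per site give nucleotide diversity $\pi=2\mu L^{-1}\sum_z\mathbb E\tau_z\ge\mu\lfloor ct_*\rfloor$.*

The condition $L\ge N$ only asks that genealogies be recorded at closely spaced positions. These positions need not affect fitness.

*Proof of Theorem 2 and Corollary 1.* 1) Enlarge each allele by a list of labels, empty in generation $-t$. At each birth, append an independent uniform number in $[0,1]$ to the list at each site. This is a mutation mechanism of the kind allowed in Section 2.1. Fitness does not depend on the labels, so the cost is unchanged.

Almost surely, two lineages at site $z$ have the same ancestor in a given generation if and only if the labels added in that generation agree. Thus $\mathcal G_z^t$ is a function of the sampled alleles at $z$. For any sets $A_z$ of genealogies, the sampling probability

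$$P(X_0)=\sum_z\nu_z\,\mathbb P(\mathcal G_z^t\in A_z\mid X_0)$$

is a statistic of degree $n$ and size 1. Choose each $A_z$ to attain the total variation distance, with the same sign for all $z$, and apply Theorem 1.

2) Use the same statistic with $t=KN$, and let $P^{(k)}(X)=\mathbb E^0[P(X_0)\mid X_{-kN}=X]$. To represent $P^{(k)}$, condition on the neutral genealogy in generations $0,\dots,-kN+1$. If one lineage remains, the contribution does not depend on $X$. Otherwise the remaining lineages draw their alleles independently from $X$, and the contribution is a monomial of degree $n$ supported on $z$.

The second case has probability at most $n(1-1/N)^{kN}\le ne^{-k}$. Hence $P^{(k)}$ has size $ne^{-k}$. Theorem 1, applied to the $N$ generations preceding $-kN$, gives

$$\big|\mathbb EP^{(k)}(X_{-kN})-\mathbb EP^{(k+1)}(X_{-(k+1)N})\big|\le Cn^7e^{-k}\sqrt{N\bar h\Lambda_N}.$$

Sum over $k<K$, noting that $P^{(K)}(X_{-KN})$ is the neutral value. As $K\to\infty$, the distances between the truncated genealogies increase to the distances between the full genealogies.

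For the corollary take $t=\lfloor ct_*\rfloor$ with $c\le1/4$, and assume $t\ge1$. Then $Rt\le R^2/\bar h$, and (2) gives $t\bar h\Lambda_t\le10c$. Under neutrality $\mathbb P(\tau_z<t)\le t/N\le c$. Part 1 with $n=2$ yields

$$\frac1L\sum_z\mathbb P(\tau_z<t)\le c+C\sqrt{c},$$

which is at most $1/2$ for small $c$. ∎

### 4.3 Directional selection at linked sites

For directional selection in equilibrium, the cost can be bounded in terms of the model parameters. Suppose that there are finitely many alleles. As in Kaj et al. (2023), let each site carry a static fitness landscape $F_z$. Take $w_s\propto e^{G(x)}$ with $G(x)=\sum_zF_z(x_z)$.

Let $\mu_z$ be the largest mutation probability at site $z$, and put

$$\Delta=\sum_z\mu_z\,(\max F_z-\min F_z).$$

**Corollary 2.** *In any stationary state of this model, Theorem 2 and Corollary 1 hold with $\bar h=\Delta$.*

No reversibility of mutation or weakness of selection is required.

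*Proof.* In one generation, selection raises the mean of $G$ by

$$\int(w_s-1)\ln w_s\,dZ_s\ge\int w_s\ln w_s\,dZ_s\ge h_s,$$

using Jensen's inequality and (3). Recombination preserves the mean of $G$, sampling preserves it in expectation, and mutation lowers it by at most $\Delta$. Stationarity therefore gives $\mathbb Eh_s\le\Delta$. ∎

### 4.4 Sharpness of the bounds

For alleles in $\{0,1\}$, let $p_z$ be the frequency of allele 1 at site $z$, and let $H=L^{-1}\sum_z2p_z(1-p_z)$ be the mean heterozygosity.

**Theorem 3.** *Let the map be uniform.*

1) *There is a universal $c>0$ with the following property. Let $1\le t\le cN$ and $0<|\varepsilon|\le c$. Suppose that there is no mutation, that a quarter of the initial population has haplotype $(1,\dots,1)$, and that the rest has haplotype $(0,\dots,0)$. Let $w_s\propto\exp\{\varepsilon A(x)/\Lambda_t\}$, where $A(x)=L^{-1}\sum_zx_z$. Then*

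$$\Lambda_tW_t\le\Lambda_t\sum_{s<t}\mathbb EV_s\le C\varepsilon^2,\qquad\frac{\mathbb EH(X_t)-\mathbb E^0H(X_t)}{\varepsilon}\ge\frac1{32}.$$

2) *Fix $R$, $t\ge1$ and $L\ge t$. For all large $N$ there is selection with $\Lambda_tW_t\le23$ such that, with probability tending to 1 as $N\to\infty$, every site of every individual in generation $t$ descends from the same individual of generation 0.*

Part 1 shows that directional selection attains the rate in Theorem 1, part 1, uniformly in $N$, $L$ and $R$. Part 2 shows that a bounded value of $\Lambda_tW_t$ suffices to remove all ancestral variation.

*Proof.* 1) Write $\Lambda=\Lambda_t$, $W=W_t$ and $\gamma=\varepsilon/\Lambda$, so that $|\gamma|\le2|\varepsilon|$. Let $A^\circ$ be $A$ minus its mean under $\mathcal RX_s$, and let $\sigma_s^2=\Gamma_{A,A}(\mathcal RX_s)$. Then

$$w_s-1=\gamma A^\circ+O\big(\gamma^2((A^\circ)^2+\sigma_s^2)\big),\qquad V_s\le C\gamma^2\sigma_s^2.\tag{8}$$

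Since $A$ has degree 1 and size 1, Proposition 1 gives

$$W\le\sum_{s<t}\mathbb EV_s\le C\varepsilon^2/\Lambda+C\varepsilon^2W.$$

For small $\varepsilon$ this proves the first assertion. It also gives $\Sigma_d\le Cd^{10}\Lambda$.

Let $B(x;X)=L^{-1}\sum_z(1-2p_z)x_z$, a marked statistic of degree 2 and size 1. By (8),

$$H(Y_s)-H(\mathcal RX_s)=2\gamma\,\Gamma_{B,A}(\mathcal RX_s)+O(\gamma^2\sigma_s^2).$$

Moreover, $H\circ\mathcal R=H$ and $\mathcal SH=(1-1/N)H$. Therefore

$$\mathbb EH(X_t)-\mathbb E^0H(X_t)=2\gamma\sum_{s<t}(1-1/N)^{t-s}\,\mathbb E\,\Gamma_{B,A}(\mathcal RX_s)+O(\varepsilon^2).\tag{9}$$

By (7), replacing $\mathcal RX_s$ with $\mathcal R^{s+1}X_0$ changes the sum in (9) by at most

$$C\Lambda\big(t/N+W+\sqrt{W\Sigma_4}\big)\le C\Lambda\,(t/N+|\varepsilon|).$$

Under $\mathcal R^uX_0$ we have $p_z=1/4$ and $\operatorname{Cov}(x_z,x_{z'})=\frac3{16}(1-r(z,z'))^u$. Write $g(k)$ for $(1-r)^u$ at distance $k$, and put $S=\sum_{k=0}^{\lfloor L/2\rfloor}g(k)$. Since $g$ is nonincreasing, $\sum_{z'}g(|z-z'|)$ lies between $S$ and $2S$ for every $z$. Thus

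$$\Gamma_{B,A}(\mathcal R^uX_0)=\frac3{32L^2}\sum_{z,z'}(1-r(z,z'))^u\ge\frac3{64}\kappa(u).$$

The weights $(1-1/N)^{t-s}$ are at least $1/2$. Dividing (9) by $\varepsilon$ therefore gives at least $3/64-C(t/N+|\varepsilon|)$, which exceeds $1/32$ when $c$ is small.

2) Put $S_t=\sum_{s=1}^t(1+Rs)^{-1}$, so that $\Lambda_t\le4+6S_t$ by (2). Letting one individual be both parents of all of generation 1 costs at most 2. We construct another form of selection whose limiting cost is at most $\pi^2/(4S_t)$. The cheaper of the two then satisfies $\limsup\Lambda_tW_t\le8+3\pi^2/2<23$.

Fix a founder in generation 0. Give each individual of generation $s$ a mark, consisting of a partition of the sites and an indicator for each block. Two sites are in the same block if they were inherited through the same sequence of first and second parents since generation 0. The indicator records whether the block descends from the founder. There are finitely many marks.

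Let $\Pi_s$ be the partition under neutral reproduction. Let $\mathsf M_s(p)$ be the law of a mark with partition $\Pi_s$ and independent Bernoulli$(p)$ indicators. Recombining two independent marks of law $\mathsf M_s(p)$ gives a mark of law $\mathsf M_{s+1}(p)$. Sites $j$ and $j+1$ are separated in $\Pi_s$ with probability at most $sr_j$, so the number of blocks satisfies $\mathbb E|\Pi_s|\le1+Rs$.

Define

$$\theta_0=0,\qquad\theta_s-\theta_{s-1}=\frac{\pi}{2S_t(1+Rs)},\qquad p_s=\sin^2\theta_s,$$

so that $p_t=1$. In generation 0 the marks have empirical law $\mathsf M_0(1/N)$. Let $w_0$ be the density of $\mathsf M_1(p_1)$ with respect to $\mathsf M_1(1/N)$, evaluated at the mark of the offspring. For $1\le s<t$, let $w_s$ be proportional to the density of $\mathsf M_{s+1}(p_{s+1})$ with respect to $\mathsf M_{s+1}(p_s)$. If its normalizing constant vanishes, take $w_s\equiv1$.

By induction and the law of large numbers, the empirical law of the marks in generation $s$ converges in probability to $\mathsf M_s(p_s)$, and the normalizing constants converge to 1. The last density vanishes unless all indicators equal 1. Hence, with probability tending to 1, generation $t$ descends entirely from the founder.

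The Hellinger affinity of the Bernoulli laws with parameters $p_{s-1}$ and $p_s$ is $\cos(\theta_s-\theta_{s-1})$. Since $h_s\le2$, bounded convergence gives

$$\lim_{N\to\infty}W_t=\sum_{s=1}^t2\,\mathbb E\big[1-\cos^{|\Pi_s|}(\theta_s-\theta_{s-1})\big]\le\sum_{s=1}^t(1+Rs)(\theta_s-\theta_{s-1})^2=\frac{\pi^2}{4S_t}.\qquad∎$$

**Remark 1.** Repeat the construction of part 2 in consecutive periods of $t$ generations, with a uniformly random phase. Then $\mathbb Eh_s=\bar h$ is constant and $t\bar h\Lambda_t\le23$, while all $\tau_z\le2t$ with probability tending to 1. The proof of Corollary 1 shows, conversely, that coalescence within $t$ generations is unlikely when $t\bar h\Lambda_t$ and $t/N$ are small.

## 5 Discussion

### 5.1 The threshold for linked selection

Consider a densely marked chromosome in diffusion units, with scaled map length $\rho=NR$ and scaled fitness variance $\sigma^2=N^2V$. For $R\le1$, Theorem 2 bounds the average departure from the neutral coalescent by a multiple of

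$$\sqrt{\sigma^2\ln(2+\rho)/\rho}.$$

The neutral regime predicted by Neher et al. (2013) thus persists, up to a logarithm, for every genetic architecture. Corollary 1 shows in the same way that no architecture can shorten mean coalescence times below the order $R/V$ by more than a logarithm, unless drift already does so.

For directional selection with total mutation rate $U$ and selection coefficients of order $1/N$, Corollary 2 gives the sufficient condition $U\ln(2+NR)\ll R$ for neutral genealogies.

The construction in Theorem 3 explains the logarithm. After $s$ generations a chromosome consists of about $1+Rs$ blocks, and the cost of moving all of them by a given amount is proportional to their number. Spreading the total change over all time scales between $1/R$ and $t$ lowers the cost from order $R$ to order $R/\ln(Rt)$.

### 5.2 Scope of the results

The bounds concern averages over sites. They do not exclude strong effects in a small part of the genome. They therefore complement the bounds of Kaj et al. (2023), which concern the selected sites themselves. Since coalescence times are unbounded, Theorem 2 gives no upper bound on their mean. The constants from Proposition 1 are large, and the results identify scales rather than numerical estimates.

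Part 1 of Theorem 3 holds at finite $N$ and for the fitness variance itself. Part 2 is proved for the cost $h_s$, and for $N$ large relative to $t$ and $L$. We have not shown that the logarithm is needed for genealogies when $t$ is of order $N$.

The absence of crossover interference is used in the coupling of Lemma 2. An analogue of that lemma would extend Theorems 1 and 2 to other models of meiosis.
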